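\documentclass[12pt]{iopart}
\usepackage{iopams}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\Z{\mathbb{Z}}
\begin{document}

\title{The Electromagnetic Casimir Energy in a Rectangular Waveguide with Imperfect Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the electromagnetic (EM) Casimir energy of a rectangular waveguide in which all four walls are imperfect conductors. Each wall has a magnetic and an electric penetration depth, and each corner has an inductance. When the two depths are equal we obtain the energy exactly, however large they are. For one value of the corner inductance it is a single integral over a product of two Lifshitz-type logarithms, and any other value adds one explicit integral. In the first case we also show that the energy is negative and that the pressure on a wall changes sign exactly once as the cross section is elongated. For unequal depths, which include the Leontovich condition for a plasma metal, we obtain the first and second order corrections explicitly for every aspect ratio. For a square of side $a$ and skin depth $\delta$, the first order factor is $1-5.25\,\delta/a$, to be compared with $1-4\delta/a$ for parallel plates. The known energy of the perfectly conducting waveguide is recovered at zero depth.
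\end{abstract}

\section{Introduction}

Casimir's formula for the vacuum energy between two plates \cite{casimir} assumes that they reflect perfectly. Lifshitz removed this assumption \cite{lifshitz}, and his formula underlies the comparison with experiment. For plasma metals of skin depth $\delta$ at a distance $a$, it multiplies Casimir's energy by
\begin{equation}\label{plates}
1-4\frac{\delta}{a}+\frac{72}{5}\frac{\delta^2}{a^2}+\cdots
\end{equation}
(see the review \cite{review}). It is natural to ask for the corresponding results in a closed geometry with corners.

For perfect conductors the rectangular geometry is well understood. Its energy was found by Lukosz \cite{lukosz} and by Ambj{\o}rn and Wolfram \cite{wolfram}, and Marachevsky wrote it in a logarithmic form \cite{mara}. Valuyan, Moazzemi and Gousheh \cite{vmg} derived it directly from the EM modes, using a Box Subtraction Scheme (BSS) modelled on Boyer's \cite{boyer}. Per unit length, in units $\hbar=c=1$, the result for a cross section $a_1\times a_2$ is
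\begin{equation}\label{E0}
\cE_0(a_1,a_2)=-\frac{a_1a_2}{16\pi^2}\sum_{(m,n)\in\Z^2\setminus\{0\}}\frac{1}{(m^2a_1^2+n^2a_2^2)^2}.
\end{equation}
They also observed that one of the pressures changes sign at $a_2/a_1\approx1.52$. Three triangular cross sections, again perfectly conducting, were solved in \cite{amk}.

Much less is known for imperfect walls. One pair of walls can be made of a real material if the other pair stays perfect \cite{teo}. When both pairs are imperfect, the polarizations mix and the variables generally do not separate, even for a simple surface impedance \cite{dybdal}. Gusso and Schmidt therefore estimated the conductivity correction for a cavity by borrowing the factor for plates \cite{gusso}. Arias \emph{et al} modelled non-ideal walls for a scalar field by restricting the mode sums \cite{arias1}. The closest work to ours is the Lifshitz-type formula of Arias, Heymans and Svaiter for a dielectric waveguide \cite{arias2}. To avoid the corners, they require each family of modes to vanish on one pair of walls, so that no mode penetrates both pairs.

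The primary purpose of this paper is to find the EM Casimir energy when every mode penetrates all four walls, with the corners included. We show that this can be done exactly for walls whose response is Lorentz invariant along the wall. Mirrors of this type have been used in open geometries \cite{barone,fosco}. Our secondary purpose is to find the analogue of Eq.\,(\ref{plates}) for ordinary metallic walls. To our knowledge neither result has been obtained before.

In Section 2 we define the walls and find the zero point energy. In Section 3 we adapt the BSS, obtain the exact Casimir energy and discuss the pressure. In Section 4 we give the corrections for general walls, and Section 5 contains our conclusions. The calculations are in the appendices.

\section{Zero point energy in a waveguide with imperfect walls}

The waveguide is the region $0<x<a_1$, $0<y<a_2$. It contains no charges, so we can write $\mathbf{E}=\nabla\times\mathbf{C}$ and $\mathbf{B}=\dot{\mathbf{C}}$. We take the Lagrangian
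\begin{equation}\label{lag}
\fl L=\frac12\int_V(\mathbf{B}^2-\mathbf{E}^2)+\frac12\int_{\rm walls}(\delta\,\mathbf{B}_\parallel^2-\lambda E_\perp^2)+\frac M2\sum_{\rm corners}\int B_z^2\,dz ,
\end{equation}
with $\delta>0$ and $\lambda,M\ge0$. The fields $\mathbf{B}_\parallel$ and $E_\perp$ measure the surface current and charge. Hence $\delta$ is the magnetic penetration depth, $\lambda$ is the depth of the screening charge (compare \cite{feibelman}), and $M$ is the inductance of a corner. Variation of $\mathbf{C}$ gives the Maxwell equations, together with
\begin{equation}\label{bc}
\mathbf{E}_\parallel+\lambda\nabla_\parallel E_\perp=\delta\,\dot{\mathbf{B}}\times\hat{\mathbf{n}}
\end{equation}
on a wall with outward normal $\hat{\mathbf{n}}$. Without the wall and corner terms we have a perfect conductor. For $\lambda=0$ we have the Leontovich condition of a plasma metal, with impedance $-i\omega\delta$. For $\lambda=\delta$ the wall term is invariant under Lorentz transformations along the wall, and we call the wall \emph{covariant}. Its term in Eq.\,(\ref{lag}) is then the dual of the mirror term of \cite{barone}.

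In this section and the next the walls are covariant, with depth $\delta_1$ at $x=0,a_1$ and $\delta_2$ at $y=0,a_2$. We call the corners \emph{matched} if $M=\delta_1\delta_2$. The key observation is that for matched corners every term of Eq.\,(\ref{lag}) is an integral against a product measure. As we show in \ref{appA}, the Maxwell problem then separates completely. The zero point energy per unit length is
\begin{equation}\label{zpe}
\frac12\int\frac{dk}{2\pi}\sum_{m,n\ge0}\nu_{mn}\,\omega,\qquad \omega=\sqrt{\alpha_m^2+\beta_n^2+k^2},
\end{equation}
where $\nu_{mn}$ is the number of nonzero entries in the pair $(m,n)$. The wave numbers are fixed by $\Phi_1(\alpha_m)=m\pi$ and $\Phi_2(\beta_n)=n\pi$, with
\begin{equation}\label{phase}
\Phi_j(\alpha)=\alpha a_j+2\arg J_j(i\alpha),\qquad J_j(q)=1+\delta_jq .
\end{equation}

The same is true for dispersive walls made of a stack of films, provided the corners are again matched. The only change is that $J_j$ becomes a real polynomial of higher degree, with $J_j(0)=1$ and all its zeros in $\mathrm{Re}\,q<0$. We allow any such polynomial. With the continuous branch of the argument, $\Phi_j$ is odd and increasing. The reflection coefficient
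\begin{equation}
r_j(q)=J_j(-q)/J_j(q)
\end{equation}
satisfies $|r_j|\le1$ for $\mathrm{Re}\,q\ge0$.

\section{The Casimir energy}

We regulate Eq.\,(\ref{zpe}) by replacing $\omega$ with $\sum_{l=0}^3(-1)^l{3\choose l}\sqrt{\omega^2+l\Lambda^2}$. Writing the square roots as proper time integrals, we obtain
\begin{equation}\label{reg}
\cE_\Lambda(a_1,a_2)=-\frac1{8\pi}\int_0^\infty\frac{dt}{t^2}\,(1-e^{-\Lambda^2t})^3\left(2\Theta_1\Theta_2-\frac12\right),
\end{equation}
where $\Theta_1(t)=\frac12\sum_{m\in\Z}e^{-\alpha_m^2t}$, and $\Theta_2$ is the same sum with $\beta_n$.

The two configurations subtracted in \cite{vmg} have different total wall lengths. This is harmless for perfect conductors, whose TE and TM surface divergences cancel, but imperfect walls have a surface tension. We therefore compare collections of waveguides that agree in all local quantities, in the spirit of \cite{schaden}. We define
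\begin{equation}\label{bss}
\cE=\lim_{R\to\infty}\ \lim_{\Lambda\to\infty}\ \sum_{l=0}^3(-1)^l{3\choose l}\,\cE_\Lambda(a_1+lR,\,a_2+lR).
\end{equation}
The four waveguides with a plus sign have the same total area, the same total length of each type of wall, and the same number of corners as the four with a minus sign. Only the original one stays small as $R\to\infty$.

To state the result we define, for $\mathrm{Re}\,q>0$,
\begin{equation}\label{Fdef}
\fl F_j^0(q)=qa_j+2\ln J_j(q),\qquad f_j(q)=\ln\left(1-r_j^2e^{-2qa_j}\right),\qquad F_j=F_j^0+f_j .
\end{equation}
Here $f_j$ is the Lifshitz logarithm of the $j$th pair of walls, which for $J_j=1+\delta_jq$ is that of two Robin plates \cite{romeo}. In \ref{appB} we show that the limits in Eq.\,(\ref{bss}) exist. For matched corners they give
\begin{equation}\label{main}
\fl \cE=-\frac1{2\pi^2}\,\mathrm{Re}\int_0^\infty\rho\,d\rho\,\Big[F_1(w)F_2(\bar w)-F_1^0(w)F_2^0(\bar w)\Big],\qquad w=\rho\, e^{i\pi/4}.
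\end{equation}
This is our main formula. The integrand decays exponentially, and no expansion in the depths has been made. An equivalent real form is
\begin{equation}\label{real}
\fl \cE=\frac1{2\pi}\int_0^\infty q\,dq\left[N_1(q)f_2(q)+\frac{\Phi_2(q)}{\pi}f_1(q)\right],\qquad N_1=\frac12+\left\lfloor\frac{\Phi_1}{\pi}\right\rfloor .
\end{equation}

For $J_j=1$, the two terms $qa_jf_{j'}$ in Eq.\,(\ref{main}) give $-\pi^2(a_2/a_1^3+a_1/a_2^3)/720$. The term $f_1f_2$ is evaluated by expanding both logarithms and using
\begin{equation}
\mathrm{Re}\int_0^\infty\rho\,d\rho\,\frac{e^{-2ma_1w-2na_2\bar w}}{mn}=\frac{a_1a_2}{2(m^2a_1^2+n^2a_2^2)^2}.
\end{equation}
Together these reproduce Eq.\,(\ref{E0}).

For $J_j=1+\delta_jq$ we have $2\ln J_j=2\delta_jq-\delta_j^2q^2+O(|\delta_jq|^3)$ and $r_j^2=e^{-4\delta_jq}+O(|\delta_jq|^3)$, uniformly on the two rays. The $q^2$ term contributes a purely imaginary integral, as one sees by rotating it to the real axis. Therefore
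\begin{equation}\label{shift}
\cE=\cE_0(a_1+2\delta_1,\,a_2+2\delta_2)+O(\delta_1^3+\delta_2^3).
\end{equation}

Since $f_j\le0$ on the real axis, Eq.\,(\ref{real}) shows that $\cE<0$ for all sizes and all $J_j$. The pressure on the walls $y=0,a_2$ is $P_2=-a_1^{-1}\partial\cE/\partial a_2$, that is,
\begin{equation}\label{pressure}
a_1P_2=-\frac1{2\pi^2}\int_0^\infty q^2f_1\,dq-\frac1\pi\int_0^\infty\frac{q^2N_1(q)\,r_2^2}{e^{2qa_2}-r_2^2}\,dq .
\end{equation}
The first term is positive and independent of $a_2$. The second integral decreases strictly with $a_2$. It tends to zero as $a_2\to\infty$, and it diverges as $a_2\to0$ because $r_2^2\to1$ at large $q$. Hence $P_2$ passes from inward to outward values at exactly one $a_2$. The sign change noticed in \cite{vmg} thus persists at every penetration depth. As for any self-stress, the surface tension removed by the subtraction acts in addition to this pressure \cite{hertzberg}.

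The corners need not be matched. For $J_j=1+\delta_jq$ and any $M\ge0$, put $\Delta=M-\delta_1\delta_2$. The exact energy is then Eq.\,(\ref{main}) plus
\begin{equation}\label{corner}
\cE_{\rm c}=\frac1{4\pi}\sum_{\sigma,\sigma'=\pm}\int_0^\infty\kappa\,d\kappa\,\ln\frac{1+\Delta\kappa^2\cG_{\sigma\sigma'}(\kappa)}{1+\Delta\kappa^2\cG_\infty(\kappa)} .
\end{equation}
Here
\begin{eqnarray}
\cG_{\sigma\sigma'}&=&\sum_{m\in\Z,\ (-1)^m=\sigma}\frac{2\,\hat g_2^{\sigma'}\big(\sqrt{\kappa^2+\alpha_m^2}\,\big)}{a_1(1+\delta_1^2\alpha_m^2)+2\delta_1},\label{Gs}\\
\cG_\infty&=&\frac1\pi\int_{-\infty}^\infty\frac{\hat g_2^\infty\big(\sqrt{\kappa^2+\alpha^2}\,\big)}{1+\delta_1^2\alpha^2}\,d\alpha ,\label{Ginf}
\end{eqnarray}
and
\begin{equation}\label{ghat}
\hat g_j^\infty(q)=\frac1{q(1+\delta_jq)},\qquad \hat g_j^\pm(q)=\hat g_j^\infty(q)\,\frac{1\pm e^{-qa_j}}{1\mp r_je^{-qa_j}} .
\end{equation}
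This includes $M=0$, where the walls simply meet and the variables do not separate. To first order in $\Delta$ and zeroth order in the depths, the method of images turns Eq.\,(\ref{corner}) into
\begin{equation}\label{corner1}
\cE_{\rm c}\simeq-\frac{8\Delta}{a_1a_2}\,\cE_0 .
\end{equation}

\section{The Casimir energy for metallic walls}

We now let all four walls have the same $\delta$ and $\lambda$, with $\eta=\delta-\lambda$ arbitrary. We expand $\cE=\cE_0+\cE_1+\cE_2+\cdots$ in the depths, counting $M$ as second order, and write $\partial_j=\partial/\partial a_j$. The calculation in \ref{appC} gives
\begin{equation}\label{E1}
\cE_1=\sum_{j=1}^2\left[(\delta+\lambda)\,\partial_j\cE_0-\frac{\eta\,\cE_0}{a_j}+\frac{\zeta(3)\,\eta}{16\pi a_j^3}\right]
\end{equation}
and
\begin{eqnarray}\label{E2}
\fl \cE_2=(\delta^2+\lambda^2)(\partial_1+\partial_2)^2\cE_0+\frac{12\delta^2-4\delta\lambda-8M}{a_1a_2}\,\cE_0-\eta^2\big[I(a_1,a_2)+I(a_2,a_1)\big]\nonumber\\
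-\sum_{j=1}^2\left[2\lambda\eta\,\partial_j\frac{\cE_0}{a_j}+\frac{3\zeta(3)\,\eta\,(5\delta+3\lambda)}{64\pi a_j^4}+\frac{9\zeta(5)\,\eta^2}{128\pi a_j^4}\right],
\end{eqnarray}
where
\begin{equation}\label{Idef}
I(a,b)=\frac3{32\pi}\sum_{n\in\Z}\int_{|n|\pi/b}^\infty\frac{(q^2-n^2\pi^2/b^2)^2}{q\sinh^2qa}\,dq .
\end{equation}
These are the coefficients of the perturbation series. We do not estimate its remainder for $\eta\ne0$.

There are two independent checks. For $\eta=0$ these formulas agree with Eqs.\,(\ref{shift}) and (\ref{corner1}), which came from the exact solution. For $a_2\to\infty$ we have $\cE_0\simeq-\pi^2a_2/(720a_1^3)$ and $I(a_1,a_2)\simeq\pi^2a_2/(300a_1^5)$. With $\lambda=0$ the coefficients then become $-4$ and $12+12/5$, which is Eq.\,(\ref{plates}).

For a square of side $a$, $\cE_0=-G/(24a^2)$, where $G$ is Catalan's constant \cite{amk}. The $n=0$ term of $a^4I(a,a)$ is $9\zeta(3)/(64\pi)$, and the others add about $1.5\times10^{-3}$. With Leontovich walls we find
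\begin{equation}\label{square}
\fl \cE=-\frac{G}{24a^2}\left[1-\left(4+\frac{3\zeta(3)}{\pi G}\right)\frac\delta a+\frac{c_2\,\delta^2-8M}{a^2}+\cdots\right],\qquad c_2\approx26.8 .
\end{equation}
The first order coefficient is $5.25$. It is about $30\%$ larger than the value for plates, and it does not depend on the corners.

\section{Conclusion}

In this paper we have extended the Casimir energy of the rectangular waveguide from perfect to imperfect walls. For covariant walls, Eqs.\,(\ref{main}) and (\ref{corner}) give the energy exactly for all penetration depths and any corner inductance. With matched corners the walls may also be dispersive, the energy is negative, and each pressure has a single sign change. For general walls, including the Leontovich model of a plasma metal, Eqs.\,(\ref{E1}) and (\ref{E2}) give the first two corrections at every aspect ratio.

Our walls are opaque and lossless, and the temperature is zero. We have not found an exact formula for $\lambda\ne\delta$. We have also treated $M$ as a parameter of the model, without deriving it from the bulk of the metal.

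\appendix
\section{Electromagnetic Modes for Covariant Walls}\label{appA}

Let $d\mu_1$ be $dx$ on $[0,a_1]$ plus a point mass $\delta_1$ at each end, and define $d\mu_2$ likewise. For matched corners, Eq.\,(\ref{lag}) is
\begin{eqnarray}\label{product}
\fl 2L=\int dz\int\big[B_x^2\,dx\,d\mu_2+B_y^2\,d\mu_1dy+B_z^2\,d\mu_1d\mu_2\nonumber\\
-E_x^2\,d\mu_1dy-E_y^2\,dx\,d\mu_2-E_z^2\,dx\,dy\big].
\end{eqnarray}
We can now use a product basis, as is done for perfect conductors in \cite{costabel}.

Let $c_m$, $m\ge0$, be the eigenfunctions of the form $\int c'^2dx$ in $L^2(d\mu_1)$. They form an orthonormal basis and satisfy
\begin{equation}
\fl -c''=\alpha^2c,\qquad -c'(0)=\delta_1\alpha^2c(0),\qquad c'(a_1)=\delta_1\alpha^2c(a_1).
\end{equation}
Thus $c_m\propto\cos(\alpha_mx+\arctan\delta_1\alpha_m)$ with $\Phi_1(\alpha_m)=m\pi$. Normalization gives $c_0^2=1/(a_1+2\delta_1)$ and
\begin{equation}\label{norm}
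c_m(0)^2=\frac{2}{a_1(1+\delta_1^2\alpha_m^2)+2\delta_1}\qquad(m\ge1).
\end{equation}
The functions $s_m=-c_m'/\alpha_m$, $m\ge1$, are orthonormal in $L^2(dx)$. They are complete, because every element of $L^2(dx)$ is the derivative of a function in the form domain. We denote the corresponding functions of $y$ by $\tilde c_n$ and $\tilde s_n$.

At each $k$ we expand
\begin{equation}
\mathbf{C}=\sum_{m,n}\big(X_{mn}\,s_m\tilde c_n,\ Y_{mn}\,c_m\tilde s_n,\ -iZ_{mn}\,c_m\tilde c_n\big)\,e^{ikz}.
\end{equation}
Each component is expanded in an orthonormal basis for the measure with which it enters Eq.\,(\ref{product}). The same holds for the components of the curl, which are
\begin{equation}
\fl E_x=i(\beta Z-kY)\,c\tilde s,\qquad E_y=i(kX-\alpha Z)\,s\tilde c,\qquad E_z=(\beta X-\alpha Y)\,s\tilde s .
\end{equation}
With $\mathbf{u}=(X,Y,Z)$ and $\mathbf{p}=(\alpha_m,\beta_n,k)$, the Lagrangian is therefore a sum of terms $\frac12(|\dot{\mathbf{u}}|^2-|\mathbf{p}\times\mathbf{u}|^2)$. The component of $\mathbf{u}$ along $\mathbf{p}$ has zero frequency and is removed by the Gauss constraint. The other components are oscillators of frequency $|\mathbf{p}|$. Since $X$ is absent for $m=0$ and $Y$ for $n=0$, there are $\nu_{mn}$ of them. This proves Eq.\,(\ref{zpe}).

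To describe a stack of films, replace each point mass by a finite chain of masses $\delta^{(1)},\delta^{(2)},\ldots$ joined by links of lengths $\ell^{(1)},\ell^{(2)},\ldots$. On a link, $\partial_x$ is the difference quotient and $dx$ is the weight $\ell^{(i)}$. We keep Eq.\,(\ref{product}), which defines the matched corners, and the argument above is unchanged. Solving along the chain gives $c\propto J(q)e^{qx}+J(-q)e^{-qx}$ at $q=i\alpha$. The odd and even parts of the polynomial $J$ have the ratio
\begin{equation}
\frac{J_{\rm odd}}{J_{\rm even}}=\delta^{(1)}q+\frac1{\ell^{(1)}q+\displaystyle\frac1{\delta^{(2)}q+\cdots}} .
\end{equation}
A continued fraction of this form has positive coefficients exactly when all zeros of $J$ lie in $\mathrm{Re}\,q<0$ \cite{gantmacher}. Requiring $c$ to be even or odd about $x=a_1/2$ gives $\Phi_1(\alpha)=m\pi$ again.

Finally we return to a single film and allow $\Delta\ne0$. The extra term in $L$ involves only $Z$. Hence the component of $(X,Y)$ orthogonal to $(\alpha_m,\beta_n)$, which is the TM mode, is unaffected. Let $W$ be the parallel component, and set
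\begin{equation}
\Gamma=\mathrm{diag}\sqrt{\alpha_m^2+\beta_n^2},\qquad \mathsf{B}=1+\Delta\sum_{\rm corners}vv^T,
\end{equation}
where $v_{mn}$ is the value of $c_m\tilde c_n$ at the corner. The equations of motion are $\omega^2W=k(kW-\Gamma Z)$ and $\omega^2\mathsf{B}Z=\Gamma(\Gamma Z-kW)$. For $\omega\ne0$, eliminating $W$ gives
\begin{equation}\label{pencil}
\Gamma^2Z=\gamma^2\,\mathsf{B}Z,\qquad\omega^2=\gamma^2+k^2 .
\end{equation}
Each nonzero eigenvalue $\gamma^2$ gives one TE mode. For $\gamma=0$ only $Z_{00}$ can be nonzero, and the $(0,0)$ component of the second equation of motion then forces it to vanish.

\section{Explicit Calculations of the Exact Energy}\label{appB}

We first consider one direction and drop the index $j$. The entire odd function
\begin{equation}
e^{F(q)}=J(q)^2e^{qa}-J(-q)^2e^{-qa}
\end{equation}
has simple zeros at $q=i\alpha_m$, $m\in\Z$. It has no others, because $|r^2e^{-2qa}|<1$ for $\mathrm{Re}\,q>0$. The argument principle gives, for any $b>0$,
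\begin{equation}
\Theta(t)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}e^{q^2t}F'(q)\,dq=\Theta^0(t)+\theta(t),
\end{equation}
where the two parts come from $F^0$ and $f$. We move the contour to $b=0$ in the first and integrate by parts in the second:
\begin{eqnarray}
\Theta^0(t)&=&\frac1\pi\int_0^\infty e^{-\alpha^2t}\,d\Phi(\alpha)=\frac a{\sqrt{4\pi t}}+h(t),\label{Th0}\\
\theta(t)&=&-\frac t{\pi i}\int_{b-i\infty}^{b+i\infty}q\,e^{q^2t}f(q)\,dq .\label{th}
\end{eqnarray}
The function $h$ is independent of $a$ and lies between $0$ and $\deg J$.

Now $\Theta$ is the trapezoidal sum for the integral $\Theta^0$, whose integrand decreases from $1$ to $0$. Hence $|\theta|\le1/2$. For $t\le a^2$ we take $b=a/t$ in Eq.\,(\ref{th}). Then $|f|\le2e^{-2ab}$, and so $|\theta|\le C(1+a/\sqrt t)e^{-a^2/t}$. Here and below, $C$ denotes constants independent of the sides. Combining the two bounds,
\begin{equation}\label{bound}
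|\theta(t)|\le C\,e^{-a^2/2t}\qquad(t>0).
\end{equation}

By Eq.\,(\ref{Th0}), the part $2\Theta_1^0\Theta_2^0-\frac12$ of Eq.\,(\ref{reg}) is a linear combination of $a_1a_2$, $a_1$, $a_2$ and $1$. It is quadratic in $l$ in Eq.\,(\ref{bss}), and so it cancels exactly at every $\Lambda$. In the rest we can let $\Lambda\to\infty$ by Eq.\,(\ref{bound}), which leaves
\begin{equation}\label{heat}
-\frac1{4\pi}\int_0^\infty\frac{dt}{t^2}\left(\Theta_1\theta_2+\theta_1\Theta_2^0\right)
\end{equation}
for each waveguide. This is at most $Ca_>/a_<^3$ in magnitude, where $a_>$ and $a_<$ are the longer and shorter sides. It therefore vanishes for the enlarged waveguides as $R\to\infty$, and $\cE$ equals (\ref{heat}).

For $q>b$, taking the Laplace transform of $\theta$ and closing the contour to the right gives $\int_0^\infty e^{-q^2t}\theta\,dt=f'(q)/2q$. Integrating twice with respect to $q^2$, we get
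\begin{equation}
\int_0^\infty\frac{dt}{t^2}\,e^{-\alpha^2t}\,\theta(t)=-2\int_\alpha^\infty qf(q)\,dq\qquad(\alpha\ge0).
\end{equation}
We insert $\Theta_1=\int e^{-\alpha^2t}dN_1(\alpha)$, with mass $\frac12$ at $\alpha=0$, and Eq.\,(\ref{Th0}) into (\ref{heat}). Exchanging the integrals gives Eq.\,(\ref{real}).

On the imaginary axis $r^2e^{-2qa}=e^{-2i\Phi}$. Hence $\pi N_1(q)=\mathrm{Im}\,F_1(iq)$ and $\Phi_2(q)=\mathrm{Im}\,F_2^0(iq)$, so that
\begin{equation}
\cE=\frac1{2\pi^2}\,\mathrm{Im}\int_0^\infty q\,dq\,\big[F_1(iq)f_2(q)+F_2^0(iq)f_1(q)\big].
\end{equation}
We rotate the contour to $q=\rho e^{-i\pi/4}$. In the sector swept out, $f_j(q)$ decays exponentially and $iq$ lies in the right half plane. The logarithmic singularities of $F_1(iq)$ on the real axis are handled by multiplying its $r_1^2$ by a factor less than one. This factor can be removed afterwards by dominated convergence, since $|\mathrm{Im}\,f_1|\le\pi/2$. Using $q\,dq=-i\rho\,d\rho$ we obtain Eq.\,(\ref{main}).

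We turn to the corners. Since $c_m(a_1)=(-1)^mc_m(0)$, Eq.\,(\ref{pencil}) splits into four parity sectors $(\sigma,\sigma')$. In each of them $\mathsf{B}-1$ has rank one, with vector $2c_m(0)\tilde c_n(0)$. The old and new eigenvalues interlace. By the Weinstein--Aronszajn formula \cite{kato}, the ratio of the new and old products $\prod(\gamma^2+\kappa^2)$ is a constant times $1+\Delta\kappa^2\cG_{\sigma\sigma'}$, where
\begin{equation}
\fl \cG_{\sigma\sigma'}=\int_0^\infty e^{-\kappa^2t}g_1^\sigma g_2^{\sigma'}dt,\qquad g_1^\sigma(t)=2\sum_{m\ge0,\ (-1)^m=\sigma}c_m(0)^2e^{-\alpha_m^2t}.
\end{equation}
The Laplace transform of $g^\pm$ at $q^2$ is the even or odd Green function at the end point. It equals $1/(\delta q^2+q\tanh\frac{qa}2)$ or $1/(\delta q^2+q\coth\frac{qa}2)$, which is Eq.\,(\ref{ghat}). With Eq.\,(\ref{norm}) this gives Eq.\,(\ref{Gs}). Likewise, Eq.\,(\ref{Ginf}) is obtained by replacing $g^\pm$ with
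\begin{equation}
g^\infty(t)=\frac1\pi\int_{-\infty}^\infty\frac{e^{-\alpha^2t}\,d\alpha}{1+\delta^2\alpha^2}\le\frac1{\sqrt{\pi t}} .
\end{equation}
The change in $\cE_\Lambda$ is thus
\begin{equation}\label{change}
\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\sum_{l=0}^3(-1)^l{3\choose l}\sum_{\sigma,\sigma'}\ln\big[1+\Delta\kappa_l^2\cG_{\sigma\sigma'}(\kappa_l)\big],
\end{equation}
where $\kappa_l^2=\kappa^2+l\Lambda^2$. The same expression with $\cG_\infty$ is independent of the sides and cancels in Eq.\,(\ref{bss}), so we subtract it.

It remains to bound the difference. We have $g^\pm(0)=g^\infty(0)=1/\delta$. Hence both $\delta_1\delta_2\kappa^2\cG_{\sigma\sigma'}$ and $\delta_1\delta_2\kappa^2\cG_\infty$ are averages of $\kappa^2/(\kappa^2+\alpha^2+\beta^2)$. As $\Delta\ge-\delta_1\delta_2$, the arguments of all the logarithms are positive, and $1/(1+\Delta\kappa^2\cG_\infty)\le C(1+\kappa^2)$. On the line $\mathrm{Re}\,q=b$, Eq.\,(\ref{ghat}) gives $|q(\hat g^\pm-\hat g^\infty)|\le2/(e^{ab}-1)$. Inverting the Laplace transform with $b=a/2t+1/\sqrt t$, we find
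\begin{equation}
|g^\pm-g^\infty|\le C\,(t^{-1/2}+a^{-1})\,e^{-a^2/4t}.
\end{equation}
Since $\kappa^2t+a^2/4t\ge\kappa a$, it follows that
\begin{equation}
\kappa^2|\cG_{\sigma\sigma'}-\cG_\infty|\le Ca_<^{-2}e^{-\kappa a_</2}.
\end{equation}
Therefore the subtracted terms with $l\ge1$ in (\ref{change}) vanish as $\Lambda\to\infty$. The term with $l=0$ converges, and it is $O(R^{-4})$ for the enlarged waveguides. This proves Eq.\,(\ref{corner}).

\section{Explicit Calculations of the Corrections}\label{appC}

At imaginary frequency $\xi$, the wall and corner terms form a quadratic perturbation $V=V_1+V_2+V_{\rm c}$ of the field strengths. Here $V_1$ has weights $(\delta,\delta,\lambda)$ on $(B_y,B_z,E_x)$ at $x=0,a_1$. Similarly $V_2$ has these weights on $(B_x,B_z,E_y)$ at $y=0,a_2$, and $V_{\rm c}$ has weight $M$ on $B_z$ at the corners. The Gaussian integral gives
\begin{equation}
\cE-\cE_0=\frac12\int\frac{d\xi\,dk}{(2\pi)^2}\,\Tr\ln(1+V\mathsf{P}),
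\end{equation}
where $\mathsf{P}$ is the Euclidean propagator of the field strengths for perfect walls. Put $\mathbf{p}=(m\pi/a_1,n\pi/a_2,k)$, $\kappa^2=\xi^2+k^2$ and $Q^2=\xi^2+\mathbf{p}^2$. Up to phases of the mode functions, the entries of $Q^2\mathsf{P}$ are
\begin{equation}
\fl B_iB_j:\ \xi^2\mathbf{1}_{ij}+p_ip_j,\qquad E_iE_j:\ \mathbf{p}^2\mathbf{1}_{ij}-p_ip_j,\qquad B_iE_j:\ \xi\,\epsilon_{ijl}p_l .
\end{equation}

We evaluate the sums in each order with a smooth cutoff and the Poisson formula. The terms of zero winding are combinations of $a_1a_2$, $a_1$, $a_2$ and $1$, and are removed by Eq.\,(\ref{bss}). The others decay exponentially in $\kappa$ and vanish for the enlarged waveguides. With the former omitted, we define
\begin{equation}
\langle u\rangle=\frac14\int\frac{d\xi\,dk}{(2\pi)^2}\sum_{n\in\Z}u,\qquad \{u\}=\Big\langle\sum_{m\in\Z}u\Big\rangle .
\end{equation}
Then $\{\ln Q^2\}=\cE_0$, and rescaling the four momenta gives
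\begin{equation}
\fl \{\ln(e_0\xi^2+e_1p_x^2+e_2p_y^2+e_3k^2)\}=(e_0e_3)^{-1/2}\,\cE_0(a_1/\sqrt{e_1},\,a_2/\sqrt{e_2}).
\end{equation}
We differentiate at $e_\mu=1$. With $(p_0,p_1,p_2,p_3)=(\xi,p_x,p_y,k)$, $D_0=D_3=1$ and $D_j=a_j\partial_j$ for $j=1,2$, we get
\begin{eqnarray}\label{moments}
\{p_\mu^2/Q^2\}=-\frac12D_\mu\cE_0,\qquad \{p_\mu^4/Q^4\}=-\frac14D_\mu(D_\mu+2)\cE_0,\nonumber\\
\{p_\mu^2p_\nu^2/Q^4\}=-\frac14D_\mu D_\nu\cE_0\qquad(\mu\ne\nu).
\end{eqnarray}
We also use $(D_1+D_2)\cE_0=-2\cE_0$.

Consider first the terms containing $V_1$ alone, and let $q^2=\kappa^2+p_y^2$. On $(B_y,B_z,E_x)$, the propagator is $q^2/Q^2$ times a projector of rank two. On its range the weights have the eigenvalues
\begin{equation}
\delta_{\rm I}=\delta,\qquad\delta_{\rm II}=\lambda+\eta\,\xi^2/q^2 .
\end{equation}
For $n=0$ only $B_z$ is present, and only $\delta_{\rm I}$ occurs. The sum over $m$ gives $q\coth qa_1$ between points on the same wall, and $q/\sinh qa_1$ between opposite walls. An eigenvalue $\delta_*$ therefore contributes
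\begin{eqnarray}
\fl \Xi_*=\ln(1+2\delta_*q\coth qa_1+\delta_*^2q^2)=2\delta_*q\coth qa_1+\delta_*^2U+\cdots,\\
\fl U=-q^2-\frac{2q^2}{\sinh^2qa_1}=2\,\partial_1(q\coth qa_1)-q^2 .
\end{eqnarray}
The energy due to $V_1$ is
\begin{equation}\label{V1}
\langle\Xi_{\rm I}+\Xi_{\rm II}\rangle+\frac14\int\frac{d\xi\,dk}{(2\pi)^2}\,(\Xi_{\rm I}-\Xi_{\rm II})\big|_{n=0}.
\end{equation}

From $q\coth qa_1=a_1^{-1}\sum_mq^2/Q^2$ and Eq.\,(\ref{moments}), we have
\begin{equation}
\langle q\coth qa_1\rangle=\frac12\partial_1\cE_0,\qquad\langle\xi^2q^{-1}\coth qa_1\rangle=-\frac{\cE_0}{2a_1}.
\end{equation}
The first order part of the $n=0$ term in (\ref{V1}) is
\begin{equation}
\frac\eta{8\pi}\int_0^\infty\kappa^2(\coth\kappa a_1-1)\,d\kappa=\frac{\zeta(3)\,\eta}{16\pi a_1^3}.
\end{equation}
Adding the same terms for $V_2$ gives Eq.\,(\ref{E1}).

At second order, $\delta_{\rm I}^2+\delta_{\rm II}^2=\delta^2+\lambda^2+2\lambda\eta\,\xi^2/q^2+\eta^2\xi^4/q^4$. Polynomials in the momenta contribute nothing, so
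\begin{equation}\label{pure1}
\langle U\rangle=\partial_1^2\cE_0,\qquad\langle U\xi^2/q^2\rangle=-\partial_1(\cE_0/a_1).
\end{equation}
In the remaining term, the angular average of $\xi^4$ is $\frac38\kappa^4$, and $\sum_nq^{-2}=(a_2/\kappa)\coth\kappa a_2$. Hence
\begin{eqnarray}\label{pure2}
\fl \langle U\xi^4/q^4\rangle=-\frac{3a_2}{64\pi}\int_0^\infty\kappa^4(\coth\kappa a_2-1)\,d\kappa-I(a_1,a_2)\nonumber\\
=-\frac{9\zeta(5)}{128\pi a_2^4}-I(a_1,a_2).
\end{eqnarray}
At $n=0$ the angular average of $\delta_{\rm I}^2-\delta_{\rm II}^2$ is $\eta(5\delta+3\lambda)/8$. Since $\int_0^\infty x^3dx/\sinh^2x=\frac32\zeta(3)$, the second order part of the $n=0$ term in (\ref{V1}) is
\begin{equation}\label{pure3}
-\frac{3\zeta(3)\,\eta\,(5\delta+3\lambda)}{64\pi a_1^4}.
\end{equation}

The last contribution is $-\Tr V_1\mathsf{P}V_2\mathsf{P}+\Tr V_{\rm c}\mathsf{P}$. As $V_1$ conserves $n$ and $V_2$ conserves $m$, both propagators in the first trace carry the same $(m,n)$. The squared mode function, summed over the two walls $x=0,a_1$, is $4/a_1$ for $m\ge1$ and $2/a_1$ for $m=0$. Both traces therefore become $4/(a_1a_2)$ times sums over $\Z^2$. The components absent at $m=0$ or $n=0$ need no separate treatment, because their entries vanish there. Summing the squares of the nine entries of $\mathsf{P}$ with their weights, we obtain the energy
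\begin{equation}
\fl -\frac8{a_1a_2}\left\{\frac{(\delta^2+\lambda^2)p_x^2p_y^2+(\delta^2k^2+\delta\lambda\xi^2)(p_x^2+p_y^2)+\delta^2\kappa^4}{Q^4}-\frac{M\kappa^2}{Q^2}\right\}.
\end{equation}
By Eq.\,(\ref{moments}) this equals
\begin{equation}\label{mixed}
2(\delta^2+\lambda^2)\,\partial_1\partial_2\cE_0+\frac{12\delta^2-4\delta\lambda-8M}{a_1a_2}\,\cE_0 .
\end{equation}
Collecting (\ref{pure1})--(\ref{pure3}), their counterparts for $V_2$, and (\ref{mixed}) gives Eq.\,(\ref{E2}).

\end{document}
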